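\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Local universality for random periodic signals]{A short proof of local universality for \\ non-analytic random periodic signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angst and Poly proved that a random periodic signal $\sum_{k=1}^n a_k f(kt)$, observed in a window of size $1/n$, converges in the $C^1$ topology to a stationary Gaussian process, and deduced that its zeros are locally universal. We give a short and elementary proof of their theorem, without high-dimensional Berry--Esseen bounds or quantitative covariance estimates. The H\"older part of $f'$ is handled by symmetrization and Khintchine's inequality. On a short interval, each jump of $f'$ contributes a random walk with reordered steps, to which Doob's inequality applies. The proof covers every continuous, piecewise $C^{1+\gamma}$ function $f$. It needs no moment beyond the variance and no Diophantine condition.
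\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of the results}

The zeros of a long random sum of functions often have a limit law that does not depend on the distribution of the coefficients. This paper is about one instance of this \emph{universality} phenomenon, in which the functions being summed may have corners.

\subsection{Local universality without analyticity}

For random trigonometric polynomials, the universality of the zeros in a window of size $1/n$ was studied in \cite{ADLNP} and established for all coefficients of finite variance in \cite{IKM}. A general framework for random analytic functions is developed in \cite{NV}. Angst and Poly \cite{AP} left the analytic setting by considering the signals
\[
S_n(t)=\sum_{k=1}^n a_k f(kt),
\]
where $f$ is a periodic function of low regularity, for instance a triangular wave. Their main result is a functional central limit theorem in the $C^1$ topology, from which the convergence of the zeros follows. The study of this model is continued at the global scale in \cite{APP}.

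The difficult point in \cite{AP} is tightness. It is proved there by three separate arguments, two of which rely on the high-dimensional Berry--Esseen bound of \cite{CCK17}. For piecewise linear $f$, that proof also needs the Gaussian comparison inequality of \cite{CCK15} and a polynomial rate of convergence for the covariances, hence a Diophantine hypothesis. Our purpose is to prove the theorem with textbook tools only.

\subsection{The model and the main results}

Throughout, $(a_k)_{k\ge1}$ are i.i.d.\ real random variables with $\E[a_1]=0$ and $\E[a_1^2]=1$, and $(p_n)$ is a real sequence such that $p_n/n\to\alpha\in(0,2\pi)\setminus\pi\mathbb Q$. The function $f$ is continuous, $2\pi$-periodic and \emph{piecewise $C^1$}. This means that there are points $c_1,\dots,c_r\in[0,2\pi)$ such that $f$ is $C^1$ on each of the closed intervals into which the \emph{break points} $c_l+2\pi\Z$ divide the line. If moreover the derivative is $\gamma$-H\"older on each of these intervals, for some $\gamma\in(0,1]$, we say that $f$ is \emph{piecewise $C^{1+\gamma}$}. At a break point, $f'$ denotes the right derivative. Scalar products and convolutions of periodic functions are taken with respect to $dx/2\pi$, and $\check f(x):=f(-x)$.

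The localized signal and its right derivative are
\[
X_n(t):=\frac1{\sqrt n}\sum_{k=1}^n a_k\, f\Big(\frac{k(p_n+t)}n\Big),\qquad
X_n'(t)=\frac1{\sqrt n}\sum_{k=1}^n a_k\,\frac kn\, f'\Big(\frac{k(p_n+t)}n\Big).
\]
As in \cite{AP}, the \emph{$C^1$ topology} on $[a,b]$ is that of the space $\mathcal E$ of continuous, piecewise $C^1$ functions on $[a,b]$, with the norm $\|y\|:=\|y\|_\infty+\|y'\|_\infty$. The usual Banach space $C^1([a,b])$ is a closed subspace of $\mathcal E$.

\begin{thm}\label{thm.main}
The finite marginals of $(X_n(t),X_n'(t))_{t\in\R}$ converge to those of a centered stationary Gaussian process $(X_\infty(t),X_\infty'(t))_{t\in\R}$. Here $X'_\infty$ is the mean square derivative of $X_\infty$, and $\E[X_\infty(s)X_\infty(t)]=\rho(t-s)$ with
\[
\rho(0)=\langle f,f\rangle,\qquad \rho(v)=\frac1v\int_0^v(f*\check f)(x)\,dx\quad(v\ne0).
\]
If $f$ is piecewise $C^{1+\gamma}$ for some $\gamma\in(0,1]$, then $X_\infty$ has a $C^1$ version. In that case, on every compact interval, the laws of the processes $X_n$ are tight and converge to the law of $X_\infty$ for the $C^1$ topology.
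\end{thm}

\begin{rmk}
In \cite[Theorem 1.1]{AP}, tightness is obtained under any one of the following conditions:
\begin{enumerate}[label=\roman*)]
\item $f$ is $C^2$;
\item $f$ is $C^{1+\gamma}$ and $\E|a_1|^\beta<\infty$ for some $\beta>\max(2,1/\gamma)$;
\item $f$ is $C^{1+\gamma}$ and $\E[a_1^4]<\infty$;
\item $f$ is piecewise linear, $\E[a_1^4]<\infty$, $\alpha/\pi$ is Diophantine and $p_n/n\to\alpha$ at a polynomial rate.
\end{enumerate}
In all four cases $f$ is piecewise $C^{1+\gamma}$ for some $\gamma\in(0,1]$, so Theorem \ref{thm.main} contains that result. The additional moment and arithmetic assumptions turn out to be unnecessary.
\end{rmk}

Theorems 1.2 and 1.3 of \cite{AP} on the zeros follow in the same generality. We write $\mathcal N(y,[a,b])$ for the number of zeros of $y$ in $[a,b]$.

\begin{thm}\label{thm.zeros}
Let $f$ be piecewise $C^{1+\gamma}$ with $\langle f,f\rangle>0$. For all $a<b$, the variable $\mathcal N(X_n,[a,b])$ converges in law to $\mathcal N(X_\infty,[a,b])$. Moreover, the point measure of the zeros of $X_n$ converges in law to that of $X_\infty$ for the vague topology, in the sense that
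\[
\sum_{t:\,X_n(t)=0}\varphi(t)\ \xrightarrow[n\to\infty]{\mathrm{law}}\ \sum_{t:\,X_\infty(t)=0}\varphi(t)
\]
for every continuous function $\varphi\ge0$ with compact support.
\end{thm}

The main observation is that the jumps of $f'$ are easy to treat on their own. In a short interval of time, a given jump affects each summand of $X_n'$ at most once, and it does so at a deterministic instant. Once the summands are sorted by these instants, one sees a random walk. Its maximum is controlled by its final value, for which the one-dimensional central limit theorem is enough. No rate of convergence is needed.

The individual techniques are classical. For the H\"older part we use the symmetrization and chaining argument of Jain and Marcus \cite{JM}, in its simplest form. For the jumps we follow the usual proof of tightness in Donsker's theorem \cite{Bil}; sorting summands by their jump times is familiar from marked empirical processes, see e.g.\ \cite{Stu}. General functional limit theorems for triangular arrays, such as those of \cite{Pol}, rest on entropy bounds and are not used here. The passage to the zeros is standard and follows \cite{AP,IKM,RS}. No result of \cite{AP} is assumed.

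Section \ref{sec.marg} derives the finite marginals from Weyl's criterion and describes the limit process. Section \ref{sec.tight} contains the two tightness estimates and completes the proof of Theorem \ref{thm.main}. Theorem \ref{thm.zeros} is proved in Section \ref{sec.zeros}.

\section{Finite dimensional convergence and the limit process}\label{sec.marg}

\subsection{An equidistribution lemma}

Let $\T:=\R/2\pi\Z$ and let $\mu$ be the probability measure $du\,dx/2\pi$ on $(0,1]\times\T$. We call a real Borel function $\Phi$ on this space \emph{admissible} if it is bounded and continuous $\mu$-almost everywhere, and we set
\[
Z_n(\Phi):=\frac1{\sqrt n}\sum_{k=1}^n a_k\,\Phi\Big(\frac kn,\frac{kp_n}n\Big).
\]

\begin{lma}\label{lem.clt}
If $\Phi$ is admissible, then $Z_n(\Phi)$ converges in law to a centered Gaussian variable with variance $\int\Phi^2d\mu$.
\end{lma}

\begin{proof}
Identify $(0,1]$ with $\R/\Z$; this creates new discontinuities only in the null set $\{u=1\}$. Let $\mu_n$ be the empirical measure of the points $(k/n,kp_n/n)$, $1\le k\le n$, on the resulting torus. For $(j,l)\in\Z^2\setminus\{0\}$,
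\[
\int e^{i(2\pi ju+lx)}d\mu_n=\frac1n\sum_{k=1}^n z_n^k,\qquad z_n:=e^{i(2\pi j+lp_n)/n}.
\]
If $l=0$, this vanishes for $n>|j|$. If $l\neq0$, then $z_n\to e^{il\alpha}\ne1$ and the modulus is at most $2/(n|1-z_n|)\to0$. Trigonometric polynomials being dense in the continuous functions, $\mu_n\to\mu$ weakly. By the portmanteau theorem, $\E[Z_n(\Phi)^2]=\int\Phi^2d\mu_n\to\int\Phi^2d\mu$. Finally, Lindeberg's condition holds: if $|\Phi|\le B$, the Lindeberg sum at level $\varepsilon$ is at most $B^2\,\E[a_1^2\mathbf 1_{B|a_1|>\varepsilon\sqrt n}]$, which tends to $0$.
\end{proof}

\subsection{The finite marginals}

\begin{prop}\label{prop.marg}
The first assertion of Theorem \ref{thm.main} holds.
\end{prop}

\begin{proof}
We have $X_n(t)=Z_n(F_t)$ and $X_n'(t)=Z_n(G_t)$, where
\[
F_t(u,x):=f(x+ut),\qquad G_t(u,x):=u\,f'(x+ut).
\]
These functions are admissible, since $G_t$ can be discontinuous only on the null set where $x+ut$ is a break point. Their linear combinations are admissible too. By Lemma \ref{lem.clt} and the Cram\'er--Wold device, the finite marginals converge to those of the centered Gaussian process $(X_\infty(t),X'_\infty(t))$ whose covariances are the scalar products of the functions $F_t,G_t$ in $L^2(\mu)$.

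This process is stationary because the maps $(u,x)\mapsto(u,x+u\tau)$ preserve $\mu$. By dominated convergence, $G_t$ is the derivative of $t\mapsto F_t$ in $L^2(\mu)$, so $X_\infty'$ is the mean square derivative of $X_\infty$. Integrating first in $x$ gives
\[
\int F_sF_t\,d\mu=\int_0^1(f*\check f)\big(u(t-s)\big)\,du=\rho(t-s).\qedhere
\]
\end{proof}

\subsection{Regularity and non-degeneracy of the limit}

From now on, $f$ is piecewise $C^{1+\gamma}$.

\begin{lma}\label{lem.reg}
The process $X_\infty'$ has a continuous version, which is the derivative of a $C^1$ version of $X_\infty$.
\end{lma}

\begin{proof}
For $0\le v\le1$ we have $|f'(x+v)-f'(x)|\le Cv^\gamma$, unless $(x,x+v]$ contains a break point. The exceptional $x\in\T$ form a set of length at most $rv$, and $f'$ is bounded. Hence, for $|t-s|\le 1$,
\[
\E|X'_\infty(t)-X'_\infty(s)|^2=\int(G_t-G_s)^2d\mu\le C'|t-s|^\gamma.
\]
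As the increments are Gaussian, their $q$-th moments are $O(|t-s|^{q\gamma/2})$. Kolmogorov's continuity theorem, applied with $q>2/\gamma$, gives a continuous version of $X'_\infty$. Since $X'_\infty$ is the mean square derivative of $X_\infty$, the process $X_\infty(0)+\int_0^tX'_\infty(s)\,ds$ is a version of $X_\infty$.
\end{proof}

We use these versions below. The next statement is a case of Bulinskaya's lemma, see \cite{AW}, and is needed only for Theorem \ref{thm.zeros}.

\begin{lma}\label{lem.nondeg}
If $\langle f,f\rangle>0$ and $a<b$, then almost surely $X_\infty(a)X_\infty(b)\ne0$, and $X_\infty$ and $X_\infty'$ have no common zero in $[a,b]$.
\end{lma}

\begin{proof}
The variables $X_\infty(t)$ all have the same bounded density. This gives the first claim, and shows that
\[
L_\varepsilon:=\varepsilon^{-1}\,\mathrm{Leb}\{t\in[a,b]:|X_\infty(t)|\le\varepsilon\}
\]
has bounded expectation. By Fatou's lemma, $\liminf_{j\to\infty}L_{1/j}<\infty$ almost surely. But a common zero $t_0$ would give $X_\infty(t)=o(|t-t_0|)$, and hence $L_\varepsilon\to\infty$ as $\varepsilon\to0$.
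\end{proof}

\section{Tightness estimates}\label{sec.tight}

Restriction to a subinterval is continuous for the $C^1$ topology, so we may assume in this section that $a<b$ are integers. For $m\ge0$ let $D_m:=[a,b)\cap2^{-m}\Z$, a set of $(b-a)2^m$ points, and define the seminorm
\[
\omega_m(y):=\max_{s\in D_m}\ \sup_{s\le t\le s+2^{-m}}|y(t)-y(s)|.
\]
For any function $h:\R\to\R$, periodic or not, put
\[
Y_n^h:=\sum_{k=1}^n a_kv_k,\qquad v_k(t):=\frac1{\sqrt n}\,\frac kn\,h\Big(\frac{k(p_n+t)}n\Big).
\]
Then $Y_n^h$ is linear in $h$, and $X_n'=Y_n^{f'}$. We estimate $\omega_m(Y_n^h)$ for two kinds of functions $h$.

\subsection{The H\"older part}

\begin{lma}\label{lem.holder}
Suppose that $|h(y)-h(x)|\le L|y-x|^\gamma$ whenever $|y-x|\le1$. Then $\E[\omega_m(Y_n^h)]\le C\,2^{-m\gamma/2}$, where $C$ depends only on $L$, $\gamma$ and $b-a$.
\end{lma}

\begin{proof}
Let $\Delta_j(y):=\max_{s\in D_j}|y(s+2^{-j})-y(s)|$. The successive binary approximations $2^{-j}\lfloor2^jt\rfloor$ of a point $t$ differ by $0$ or $2^{-j}$, so every continuous $y$ satisfies
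\[
\omega_m(y)\le\sum_{j>m}\Delta_j(y).
\]
It is therefore enough to show that $\E[\Delta_j(Y_n^h)]\le C\,2^{-j\gamma/2}$.

Let $(\tilde a_k)$ be a copy of $(a_k)$ and let $(\varepsilon_k)$ be i.i.d.\ uniform signs, the three sequences being independent. The $\tilde a_k$ are centered, the $a_k-\tilde a_k$ are symmetric, and $\Delta_j$ is a seminorm. By Jensen's inequality and the triangle inequality,
\begin{equation}\label{eq.sym}
\E\Big[\Delta_j\Big(\sum_k a_kv_k\Big)\Big]\le\E\Big[\Delta_j\Big(\sum_k\varepsilon_k(a_k-\tilde a_k)v_k\Big)\Big]\le2\,\E\Big[\Delta_j\Big(\sum_k\varepsilon_ka_kv_k\Big)\Big].
\end{equation}

Now fix the $a_k$, write $\E_\varepsilon$ for the expectation over the signs, and set $\sigma_n^2:=\frac1n\sum_{k\le n}a_k^2$ and $q:=2/\gamma$. Khintchine's inequality states that $\|\sum_k\varepsilon_kx_k\|_{L^q}\le K_q(\sum_kx_k^2)^{1/2}$ for all real numbers $x_k$, with $K_q$ depending only on $q$. Since $|v_k(s+2^{-j})-v_k(s)|\le L2^{-j\gamma}/\sqrt n$, each increment appearing in $\Delta_j(\sum_k\varepsilon_ka_kv_k)$ has $L^q$ norm at most $K_qL2^{-j\gamma}\sigma_n$. Bounding the maximum of the $q$-th powers by their sum, we get
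\[
\E_\varepsilon\Big[\Delta_j\Big(\sum_k\varepsilon_ka_kv_k\Big)\Big]\le\big((b-a)2^j\big)^{1/q}K_qL\,2^{-j\gamma}\sigma_n=(b-a)^{1/q}K_qL\,2^{-j\gamma/2}\sigma_n.
\]
As $\E[\sigma_n]\le1$, the claim follows from \eqref{eq.sym}.
\end{proof}

\subsection{The jump part}

\begin{lma}\label{lem.jump}
Let $h(x)=\lfloor(x-c)/2\pi\rfloor$ for some $c\in\R$. For all $\lambda>0$ and $m\ge0$,
\[
\limsup_{n\to\infty}\PP\big(\omega_m(Y_n^h)>2\lambda\big)\le3(b-a)\,2^{-m}\lambda^{-4}.
\]
\end{lma}

\begin{proof}
Put $\delta:=2^{-m}$ and fix $s\in D_m$. As $t$ runs through $[s,s+\delta]$, the argument $k(p_n+t)/n$ increases by at most $1<2\pi$, so $v_k$ jumps at most once. Let $A$ be the set of indices $k\le n$ for which it does jump, and let $\tau_k\in(s,s+\delta]$ be the deterministic time of that jump. Then
\[
Y_n^h(t)-Y_n^h(s)=\sum_{k\in A,\ \tau_k\le t}\frac{k}{n^{3/2}}\,a_k,\qquad s\le t\le s+\delta.
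\]
List $A$ by increasing $\tau_k$, breaking ties by the index. Each of the sums above is then a partial sum of one fixed finite sequence of independent centered variables, whose total is $M_n:=Y_n^h(s+\delta)-Y_n^h(s)$. Applying the convex function $x\mapsto(|x|-\lambda)_+$ to the successive partial sums gives a nonnegative submartingale $(U_i)_{i\le |A|}$. Doob's inequality $\PP(\max_iU_i>\lambda)\le\E[U_{|A|}]/\lambda$ thus reads
\begin{equation}\label{eq.doob}
\PP\Big(\sup_{s\le t\le s+\delta}|Y_n^h(t)-Y_n^h(s)|>2\lambda\Big)\le\frac1\lambda\,\E\big[(|M_n|-\lambda)_+\big].
\end{equation}

Next, $M_n=Z_n(\Phi)$ with $\Phi(u,x):=u\,[h(x+us+u\delta)-h(x+us)]$. This function is $2\pi$-periodic in $x$. For fixed $u$, it equals $u$ on an arc of length $u\delta$ and vanishes elsewhere. It is admissible, with $|\Phi|\le1$ and $\int\Phi^2d\mu\le\delta$. By Lemma \ref{lem.clt}, $M_n$ converges in law to a centered Gaussian variable $\xi$ of variance at most $\delta$. Since $\E[M_n^2]\le1$, the $M_n$ are uniformly integrable, and so
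\[
\lim_{n\to\infty}\E\big[(|M_n|-\lambda)_+\big]=\E\big[(|\xi|-\lambda)_+\big]\le\frac{\E[\xi^4]}{\lambda^3}\le\frac{3\delta^2}{\lambda^3}.
\]
It remains to sum \eqref{eq.doob} over the $(b-a)/\delta$ points $s\in D_m$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}

Let $J_l:=f'(c_l)-f'(c_l^-)$, and remove the jumps of $f'$ by writing
\[
f'(x)=g(x)+\sum_{l=1}^rJ_l\Big\lfloor\frac{x-c_l}{2\pi}\Big\rfloor.
\]
The function $g$ is continuous, and between consecutive break points it differs from $f'$ by a constant. An interval of length $1$ contains at most $r$ break points, so $g$ satisfies the hypothesis of Lemma \ref{lem.holder}. As $\omega_m$ is a seminorm, Lemmas \ref{lem.holder} and \ref{lem.jump} give
\begin{equation}\label{eq.equi}
\lim_{m\to\infty}\limsup_{n\to\infty}\PP\big(\omega_m(X_n')>\lambda\big)=0\qquad\text{for all }\lambda>0.
\end{equation}

The conclusion is now routine; we give the details because $\mathcal E$ is not separable. For finite $n$, the process $X_n$ is a linear image of $(a_1,\dots,a_n)$, while $X_\infty$ takes its values in the separable Banach space $C^1([a,b])$. All of them are therefore Borel random elements of $\mathcal E$, and each has a tight law.

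For $1\le n\le\infty$, let $X_{n,m}$ be the $C^1$ function which equals $X_n(a)$ at $a$, and whose derivative is the polygonal interpolation of $X_n'$ at the points of $[a,b]\cap2^{-m}\Z$. Then
\[
\|X_n-X_{n,m}\|\le2(1+b-a)\,\omega_m(X_n').
\]
Let $\Psi:\mathcal E\to\R$ be bounded and Lipschitz. For fixed $m$, the function $X_{n,m}$ is a fixed linear image of finitely many values of $(X_n,X'_n)$, so $\E[\Psi(X_{n,m})]\to\E[\Psi(X_{\infty,m})]$ by Proposition \ref{prop.marg}. Hence, with $C$ independent of $m$,
\[
\limsup_{n\to\infty}\big|\E[\Psi(X_n)]-\E[\Psi(X_\infty)]\big|\le C\limsup_{n\to\infty}\E\big[1\wedge\omega_m(X'_n)\big]+C\,\E\big[1\wedge\omega_m(X'_\infty)\big].
\]
As $m\to\infty$, the first term tends to $0$ by \eqref{eq.equi}, and the second by the continuity of $X'_\infty$. Thus $X_n\to X_\infty$ in law in $\mathcal E$. Finally, in any metric space, a sequence of tight laws converging weakly to a tight law is uniformly tight (Le Cam, see \cite[Appendix III]{Bil}). This proves Theorem \ref{thm.main}. \qed

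\section{Convergence of the zeros}\label{sec.zeros}

For a continuous function $\varphi\ge0$ on $[a,b]$ and for $y\in\mathcal E$, set
\[
\mathcal N_\varphi(y):=\sum_{t\in[a,b]:\ y(t)=0}\varphi(t)\in[0,\infty].
\]

\begin{prop}\label{prop.cont}
Let $x\in C^1([a,b])$ be such that $x(a)x(b)\ne0$ and $x,x'$ have no common zero. Then $\mathcal N_\varphi$ is finite at $x$, and continuous at $x$ as a map on $\mathcal E$.
\end{prop}

\begin{proof}
The zeros of $x$ are isolated, hence finite in number. Center at them small disjoint closed intervals $I_1,\dots,I_N\subset(a,b)$ on which $x'$ does not vanish. Then $|x'|$ is bounded below on these intervals, $|x|$ is bounded below outside them, and $x$ has opposite signs at the two ends of each $I_i$. Any $y\in\mathcal E$ close enough to $x$ is therefore strictly monotone on each $I_i$, changes sign there, and does not vanish elsewhere. So $y$ has exactly one zero in each $I_i$, and no other. The intervals can be taken arbitrarily short and $\varphi$ is continuous, which proves the claim.
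\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.zeros}]
By Lemma \ref{lem.nondeg} and Proposition \ref{prop.cont}, the map $\mathcal N_\varphi$ is almost surely continuous at $X_\infty$. By Theorem \ref{thm.main} and the continuous mapping theorem, $\mathcal N_\varphi(X_n)\to\mathcal N_\varphi(X_\infty)$ in law. The choice $\varphi=1$ gives the first assertion. For the second, take $[a,b]$ containing the support of $\varphi$.
\end{proof}

\begin{rmk}
For locally finite random measures, the convergence stated in Theorem \ref{thm.zeros} is equivalent to convergence in law for the vague topology \cite[Theorem 16.16]{Kal}. For finite $n$, the zero set of $X_n$ need not be locally finite, since $X_n$ may vanish on an interval. However, the first assertion of the theorem provides $R_n\to\infty$ such that $\mathcal N(X_n,[-R_n,R_n])$ is finite with probability tending to one. Keeping only the zeros in $[-R_n,R_n]$, and none on the exceptional event, gives locally finite point measures with the same limit.
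\end{rmk}

\end{document}
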